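\documentclass{amsbook}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EM}{\mathbb{E}_{\rm Mac}}
\newcommand{\tr}{{\sf T}}
\let\cleardoublepage\clearpage

\begin{document}

\title{Positivity and Tracy--Widom fluctuations in\\ the Izergin--Korepin 19-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Garbali, Guo and Wheeler found a gauge in which the weights of the Izergin--Korepin model sum to one. Some of these weights are negative, so the model defines only a signed measure. We show that, in the quadrant with step boundary conditions, it nevertheless produces a random height function with Kardar--Parisi--Zhang fluctuations.
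\begin{enumerate}
\item For $0<q\leq(\sqrt5-1)/2$, the joint distribution of the edges along any down-right path is a probability measure. In particular, the rational symmetric functions $F_S$ of the model are non-negative. Some restriction on $q$ is necessary.
\item For every $0<q<1$, the height function at a point has a non-negative distribution. It can be sampled from the Macdonald measure with parameters $(q,q^2)$.
\item For every $0<q<1$, the height function of the homogeneous model has GUE Tracy--Widom fluctuations.
\item We obtain a closed formula for the domain-wall partition function at generic $q$, and its asymptotics up to a factor $1+o(1)$.
\end{enumerate}

\tableofcontents

\chapter{Introduction}

\section{Background}

The stochastic six-vertex model of Gwa and Spohn \cite{GS} is one of the basic examples of integrable probability. Borodin, Corwin and Gorin \cite{BCG} proved that its height function in the quadrant has Tracy--Widom fluctuations. The rational symmetric functions of \cite{Bor17,BP} explain much of its solvability. Borodin \cite{Bor18} matched its height function at one point with Macdonald measures, and Borodin, Bufetov and Wheeler \cite{BBW} matched it along down-right paths with Hall--Littlewood processes. This theory is built on the algebras $\mathcal U_q(A_n^{(1)})$.

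Garbali, Guo and Wheeler \cite{GGW} began to extend it to the Izergin--Korepin (IK) model \cite{IK}, which belongs to the twisted algebra $\mathcal U_q(A_2^{(2)})$. They constructed symmetric functions $F_S$, proved Cauchy identities and a symmetrization formula, and found weights that sum to one. They also observed that these weights cannot all be made positive, and left probabilistic applications open.

Their Cauchy identity involves a second unsolved object, the domain-wall partition function. Garbali \cite{Gar} had evaluated it when $q$ is a primitive cube root of unity, in the present conventions, and found no compact expression for generic $q$.

\section{Goal of present work}

We show that the negative weights are not an obstruction to probability. With step boundary conditions they cancel when the interior of a region is summed out. We identify the resulting distributions and find their one-point asymptotics. We know of no earlier Tracy--Widom theorem for a vertex model attached to a twisted quantum affine algebra.

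\section{Izergin--Korepin model in the quadrant}

Each edge carries $0$, $1$ or $2$ paths. A vertex with $i,j,k,\ell$ paths on its bottom, left, top and right edges has a weight $W_a(i,j;k,\ell)$, given in Section \ref{sec:model}. The vertex $(m,n)$, in column $m\geq1$ and row $n\geq1$, has spectral parameter $a=y_nz_m$. Our $y_n$ is $1/x_n$ in \cite{GGW}. Unless stated otherwise,
\begin{equation}\label{range}
0<q<1,\qquad t=q^2,\qquad p=-q,\qquad y_n,z_m>0,\qquad y_nz_m<1 .
\end{equation}
In this range $W_a(2,0;1,1)$ and $W_a(1,1;2,0)$ are negative. We impose \emph{step boundary conditions}: two paths enter each row from the left, and none enters from below.

For $m,n\geq0$, the face $(m,n)$ is the face north-east of the point $(m,n)$. A \emph{down-right path} $\gamma$ is a walk on faces from $(0,N)$ to $(M,0)$ whose steps go down or right. It crosses $M+N$ edges and cuts off a finite set $\mathcal R_\gamma$ of vertices. For $S\in\{0,1,2\}^{M+N}$, let $\Psi_\gamma(S)$ be the partition function of $\mathcal R_\gamma$ with states $S$ on the crossed edges. These numbers sum to one.

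The \emph{height function} $\hh=\hh(M,N)$ is the number of paths that leave the rectangle $[1,M]\times[1,N]$ through its right side. We write $\PP(\hh=h)$ for the total weight of the configurations of the rectangle with $\hh=h$, and $\EE$ for the corresponding average. A priori, both are signed. The function $F_S$ of \cite{GGW} is $\Psi_\gamma$ for a rectangle with $S$ on the top side and no paths on the right side.

\section{Positivity}

\begin{thm}[Theorems \ref{thm:mpf} and \ref{thm:field} in text]\label{thm:A}
Let $0<q\leq(\sqrt5-1)/2$. Then $\Psi_\gamma(S)\geq0$ for all $\gamma$ and $S$; in particular $F_S\geq0$. Moreover, there is a random nineteen-vertex configuration of the quadrant whose law along every down-right path $\gamma$ is $\Psi_\gamma$.
\end{thm}

We prove this by writing $\Psi_\gamma(S)$ as a matrix product with non-negative entries. The strategy is that of \cite{BBW}; see also the matrix products of \cite{CGW}. Our operators alternate two $q$-bosons, one for each node of the Dynkin diagram, in the spirit of Soibelman's representations of quantized function algebras \cite{Soi}. Oscillator $L$-operators for the IK model were computed in \cite{BGKNR}. The new point here is positivity, and we prove the relations we need directly.

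The bound on $q$ is optimal for the coefficientwise positivity that we prove. For $q$ close to $1$, the function $F_{(1,1,1,1)}$ takes negative values. Both facts are shown in Appendix \ref{app}.

\section{Macdonald measures and fluctuations}

Let $P_\lambda,Q_\lambda$ be the Macdonald polynomials with parameters $(q,t)=(q,q^2)$. The Macdonald measure \cite{BC} gives a partition $\lambda$ the probability
\[
\frac{P_\lambda(y_1,\dots,y_N)Q_\lambda(z_1,\dots,z_M)}{\Pi(y;z)},\qquad
\Pi(y;z)=\prod_{n,m}\frac{(ty_nz_m;q)_\infty}{(y_nz_m;q)_\infty},
\]
where $(u;q)_h=\prod_{0\leq r<h}(1-uq^r)$. Write $\EM$ for its expectation, and put
\[
Y_n=q^{\lambda_n}t^{N-n},\qquad 1\leq n\leq N .
\]

\begin{thm}[Theorems \ref{thm:match} and \ref{thm:law} in text]\label{thm:B}
For all $0<q<1$ and $u\in\mathbb C$,
\[
\EE\,(u;-q)_{\hh}=\EM\prod_{n=1}^N(1-uY_n)(1+quY_n).
\]
The numbers $\PP(\hh=h)$ are non-negative. A random variable with this law can be coupled to the height function $\hh^{\rm 6V}$ of the stochastic six-vertex model with parameter $t$ so that $\hh-2\hh^{\rm 6V}$ has exponential tails, uniformly in $M,N,y,z$.
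\end{thm}

The six-vertex analogue of the identity is due to Borodin \cite{Bor18}, who proved it by comparing contour integrals. There $q$ is arbitrary, whereas here $t=q^2$ is dictated by the weights. Our proof uses a triangularity argument, applied once to rows and once to columns.

\begin{thm}[Theorem \ref{thm:TW} in text]\label{thm:C}
Let $0<q<1$ and $y_nz_m=a\in(0,1)$ for all $m,n$. Fix $\xi,\eta>0$ with $a<\xi/\eta<1/a$, and put
\begin{equation}\label{constants}
\mathcal H=\frac{(\sqrt\eta-\sqrt{a\xi})^2}{1-a},\qquad
\sigma=\frac{(a\xi\eta)^{1/6}}{1-a}\Big(1-\sqrt{a\xi/\eta}\Big)^{2/3}\Big(1-\sqrt{a\eta/\xi}\Big)^{2/3}.
\end{equation}
Then for every $s\in\mathbb R$,
\begin{equation}\label{TW}
\lim_{T\to\infty}\PP\left(\frac{2\mathcal HT-\hh(\lfloor\xi T\rfloor,\lfloor\eta T\rfloor)}{2\sigma T^{1/3}}\leq s\right)=F_{\rm GUE}(s).
\end{equation}
\end{thm}

\section{Domain-wall partition function}

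Let $T_{q,y_n}$ be the shift $y_n\mapsto qy_n$. The generating function of the Macdonald operators is
\[
\mathcal D(u)=\sum_{I\subset\{1,\dots,N\}}(-u)^{|I|}t^{|I|(|I|-1)/2}\prod_{i\in I,\,j\notin I}\frac{ty_i-y_j}{y_i-y_j}\prod_{i\in I}T_{q,y_i}.
\]

\begin{thm}[Theorem \ref{thm:DW} in text]\label{thm:D}
The domain-wall partition function of the $N\times N$ square is
\[
F_{(2^N)}=\Pi^{-1}\,\mathcal D(1)\,\mathcal D(-q)\,\Pi ,
\]
as a rational function of $q,y,z$. If $0<q<1$ and $y_nz_m=a\in(0,1)$, then $a^{-N}F_{(2^N)}\to(q^4;q^4)_\infty$ as $N\to\infty$.
\end{thm}

For comparison, Izergin's six-vertex determinant is $\Pi^{-1}\mathcal D(1)\Pi$ in the stochastic normalization; see Kirillov and Noumi \cite{KN} and Warnaar \cite{War}. Its asymptotics in the ferroelectric phase are due to Bleher and Liechty \cite{BL}. A different link between Macdonald polynomials and domain walls, for fused six-vertex models, appears in \cite{FB}.

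\section{Future directions}

\begin{itemize}
\item \emph{Several points.} Theorem \ref{thm:A} makes it meaningful to ask for convergence to the Airy$_2$ process. We prove only one-point limits.
\item \emph{Range of $q$.} Our negative example is inhomogeneous. We do not know whether the homogeneous model is positive along paths for all $q<1$.
\item \emph{Determinants.} Theorem \ref{thm:D} does not decide whether $F_{(2^N)}$ is a single determinant, a question raised in \cite{Gar}.
\end{itemize}

\section{About the layout of this paper}

Chapter \ref{ch:pos} proves Theorem \ref{thm:A}, and Chapter \ref{ch:mac} proves Theorems \ref{thm:B}--\ref{thm:D}. After Section \ref{sec:model} the two chapters are independent.

\chapter{Positivity}\label{ch:pos}

Section \ref{sec:model} records the weights. Section \ref{sec:L} constructs two $L$-operators, and Section \ref{sec:row} assembles them into infinite rows. Section \ref{sec:pos} deduces positivity.

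\section{Definition of the model and basic relations}\label{sec:model}

Let $V=\mathbb C^3$ have basis $e_0,e_1,e_2$, and abbreviate $e_{k\ell}=e_k\otimes e_\ell$. Put
\[
D=(1-q^2a)(1-q^3a),\qquad \beta_0=1,\qquad \beta_1(a)=\frac{1-a}{1-ta},\qquad \beta_2(a)=\frac{(1-a)(1-qa)}{D}.
\]

\begin{defn}
The weights are defined by $\check R(a)e_{ji}=\sum_{k,\ell}W_a(i,j;k,\ell)\,e_{k\ell}$, where $\check R(a)$ is the following block matrix. It fixes $e_{00}$ and $e_{22}$. On each of the ordered bases $(e_{10},e_{01})$ and $(e_{21},e_{12})$ it equals
\begin{equation}\label{R1}
\begin{pmatrix}1-\beta_1&t\beta_1\\ \beta_1&1-t\beta_1\end{pmatrix}.
\end{equation}
On $(e_{20},e_{11},e_{02})$ it equals
\begin{equation}\label{R2}
\frac1D\begin{pmatrix}
(1-t)a(1+t-t(1+q)a)&-t^2(1+q)a(1-a)&t^2(1-a)(1-qa)\\
q(1-q)(1-t)a(1-a)&-q+(1+q)(1-t+t^2)a-t^2a^2&-q(1-q)(1-t)(1-a)\\
(1-a)(1-qa)&(1+q)(1-a)&(1-t)(1+q-q(1+t)a)
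\end{pmatrix}.
\end{equation}
\end{defn}

These are the weights of \cite[Section 3.1]{GGW}. They satisfy the Yang--Baxter equation, and each column of $\check R(a)$ sums to one. Note that
\begin{equation}\label{betas}
\beta_1-\beta_2=\frac{q(1-t)a(1-a)}D,\qquad \beta_1-t\beta_2=\frac{(1-t)(1-a)}D .
\end{equation}

We next express $\check R(a)$ through a constant matrix, using the maps of stochastic fusion \cite{CP}. Let $U=\mathbb C^2$ have basis $\epsilon_0,\epsilon_1$, and write $\epsilon_{kl}=\epsilon_k\otimes\epsilon_l$. In $U\otimes U$ put
\[
g=\epsilon_{01}-\epsilon_{10},\qquad g'=\epsilon_{10}-p\,\epsilon_{01},\qquad G=g\,g'^{\tr}.
\]
Define $\pi:U\otimes U\to V$ and $\iota:V\to U\otimes U$ by
\[
\pi\epsilon_{kl}=e_{k+l},\qquad \iota e_0=\epsilon_{00},\qquad \iota e_1=\frac{p\,\epsilon_{10}+\epsilon_{01}}{1+p},\qquad \iota e_2=\epsilon_{11}.
\]
Then $\pi\iota=1$, $\ker\pi=\mathbb Cg$ and $g'^{\tr}\iota=0$. Let $G_{23}$ act on the middle two factors of $U^{\otimes4}$, and set
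\[
H=(1+p)\,(\pi\otimes\pi)\,G_{23}\,(\iota\otimes\iota)\in{\rm End}(V\otimes V).
\]

\begin{lem}\label{lem:H}
We have $\check R(a)=1+\beta_1(a)H+\beta_2(a)H(H+1+t)$.
\end{lem}

\begin{proof}
By its definition, $H$ kills $e_{00}$ and $e_{22}$. On the two-dimensional blocks it equals $\left(\begin{smallmatrix}-1&t\\1&-t\end{smallmatrix}\right)$, so $H(H+1+t)$ vanishes there and we recover \eqref{R1}. On $(e_{20},e_{11},e_{02})$,
\[
H=\begin{pmatrix}-(1+p)&\frac{p^3}{1+p}&0\\ 1+p&-\frac{1+p^3}{1+p}&p(1+p)\\ 0&\frac1{1+p}&-p(1+p)\end{pmatrix},\qquad
H(H+1+t)=\begin{pmatrix}p\\-(1+p)\\1\end{pmatrix}\begin{pmatrix}1&-\frac{p^2}{1+p}&p^3\end{pmatrix}.
\]
The off-diagonal entries of the claimed formula agree with \eqref{R2} by \eqref{betas}. The diagonal entries then agree because the columns on both sides sum to one.
\end{proof}

\section{Two $q$-boson $L$-operators}\label{sec:L}

If $X,X'$ are matrices with operator entries, $X\otimes X'$ denotes the matrix with entry $X_{kj}X'_{\ell i}$ in row $(k,\ell)$ and column $(j,i)$. We transpose only scalar matrices.

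Let $\mathcal F_0$ and $\mathcal F_1$ have bases $\ket n$ and $\ket m$, indexed by non-negative integers, with number operators $\mathsf n$ and $\mathsf m$. Put $\kappa=q(1-q)^2$ and
\begin{align*}
&\psi^\dagger\ket n=\ket{n+1},&&\psi\ket n=(1-t^{2n})\ket{n-1},&&\mathsf k\ket n=\sqrt\kappa\,t^n\ket n,\\
&\phi^\dagger\ket m=\ket{m+1},&&\phi\ket m=(1-p^m)\ket{m-1},&&\theta\ket m=\frac{1-q+(-1)^mq^{m+1}}{1-q}\ket m .
\end{align*}

\begin{defn}
With rows and columns indexed by $0,1,2$, set
\[
L_0(w)=\begin{pmatrix}\psi^\dagger&0&w^{-1}\\0&\mathsf k&0\\w&0&\psi\end{pmatrix},\qquad
L_1=\begin{pmatrix}\phi^2&\phi&1\\ \phi&\theta&\phi^\dagger\\1&\phi^\dagger&(\phi^\dagger)^2\end{pmatrix}.
\]
\end{defn}

All matrix elements of these operators are non-negative for $w>0$, except possibly those of $\theta$. The smallest eigenvalue of $\theta$ is $(1-q-q^2)/(1-q)$, at $m=1$. It is non-negative exactly when $q\leq(\sqrt5-1)/2$.

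\begin{prop}\label{prop:RLL}
With $a=z/x$,
\begin{align}
\check R(a)\,\big(L_0(x)\otimes L_0(z)\big)&=\big(L_0(z)\otimes L_0(x)\big)\,\check R(a)^{\tr},\label{I0}\\
\check R(a)^{\tr}\,(L_1\otimes L_1)&=(L_1\otimes L_1)\,\check R(a).\label{I1}
\end{align}
\end{prop}

\begin{proof}
\emph{Proof of \eqref{I1}.} Let $\mathsf l=\left(\begin{smallmatrix}\phi&1\\1&\phi^\dagger\end{smallmatrix}\right)$. From $1-\phi^\dagger\phi=p^{\mathsf m}$ and $1-\phi\phi^\dagger=p^{\mathsf m+1}$ we get
\begin{equation}\label{qdet}
(\mathsf l\otimes\mathsf l)\,g=p^{\mathsf m}g',\qquad g^{\tr}(\mathsf l\otimes\mathsf l)=p^{\mathsf m}g'^{\tr}.
\end{equation}
Hence $(\mathsf l\otimes\mathsf l)G=G^{\tr}(\mathsf l\otimes\mathsf l)$. By \eqref{qdet}, $(\mathsf l\otimes\mathsf l)\iota$ is killed by $g^{\tr}$, and $\iota^{\tr}(\mathsf l\otimes\mathsf l)$ kills $g$. Setting $X=\iota^{\tr}(\mathsf l\otimes\mathsf l)\iota$, we therefore have
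\[
(\mathsf l\otimes\mathsf l)\,\iota=\pi^{\tr}X,\qquad \iota^{\tr}(\mathsf l\otimes\mathsf l)=X\pi .
\]
Reading off the rows $\epsilon_{00},\epsilon_{10},\epsilon_{11}$ of the first relation gives $X=L_1$; the middle entry is $(1+p\phi^\dagger\phi)/(1+p)=\theta$. It follows that
\begin{align*}
(L_1\otimes L_1)H&=(1+p)(\iota^{\tr}\otimes\iota^{\tr})\,\mathsf l^{\otimes4}\,G_{23}\,(\iota\otimes\iota)\\
&=(1+p)(\iota^{\tr}\otimes\iota^{\tr})\,G_{23}^{\tr}\,\mathsf l^{\otimes4}\,(\iota\otimes\iota)=H^{\tr}(L_1\otimes L_1).
\end{align*}
Lemma \ref{lem:H} now gives \eqref{I1}.

\emph{Proof of \eqref{I0}.} The matrix $L_0(w)$ is the conjugate of $L=L_0(1)$ by ${\rm diag}(w^{-1/2},1,w^{1/2})$. Let $\hat R$ be obtained from $\check R(a)$ by multiplying the entry in row $(k,\ell)$ and column $(j,i)$ by $a^{(i-k)/2}$. Since $i-k=\ell-j$ on non-zero entries, \eqref{I0} is equivalent to
\[
\hat R\,\mathsf M=\mathsf M\,\hat R^{\tr},\qquad \mathsf M=L\otimes L .
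\]
Both $\hat R$ and $\mathsf M$ preserve the parity of $k+\ell$, so we treat the two parities separately.

On the odd subspace, $\hat R=(1-t)a^{1/2}(1-ta)^{-1}+\beta_1\mathsf S$, where for $k\in\{0,2\}$
\[
\mathsf Se_{k1}=\omega_ke_{1k},\qquad \mathsf Se_{1k}=t\omega_k^{-1}e_{k1},\qquad \omega_0=t,\quad\omega_2=1 .
\]
The relation $\mathsf{SM}=\mathsf{MS}^{\tr}$ says that $\omega_k\omega_jL_{kj}\mathsf k=t\,\mathsf kL_{kj}$ for $k,j\in\{0,2\}$. For $k\neq j$ this is trivial. For $k=j$ it is $\mathsf k\psi^\dagger=t\psi^\dagger\mathsf k$ or $\psi\mathsf k=t\mathsf k\psi$, and both hold.

On the even subspace put $v=e_{20}-e_{02}$ and $v'=t^2e_{20}-e_{02}$. The two outer diagonal entries of \eqref{R2} are $a(1-t^2\beta_2)$ and $a^{-1}(1-\beta_2)$. Therefore
\[
\hat R=1+c_1\,e_{11}e_{11}^{\tr}-\beta_2\,v'v^{\tr}+c_2\big(\kappa\,e_{11}v^{\tr}-v'e_{11}^{\tr}\big),
\]
with $c_1=W_a(1,1;1,1)-1$ and $c_2=a^{1/2}(1+q)(1-a)/D$. From $1-\psi^\dagger\psi=t^{2\mathsf n}$ and $1-\psi\psi^\dagger=t^{2\mathsf n+2}$ we get
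\[
\mathsf Mv=-t^{2\mathsf n}v',\qquad v^{\tr}\mathsf M=-t^{2\mathsf n}v'^{\tr},\qquad
\mathsf Me_{11}=\kappa t^{2\mathsf n}e_{11},\qquad e_{11}^{\tr}\mathsf M=\kappa t^{2\mathsf n}e_{11}^{\tr}.
\]
So each of the four terms $X$ of $\hat R$ satisfies $X\mathsf M=\mathsf MX^{\tr}$. For instance, for the last term both sides equal $-c_2\kappa t^{2\mathsf n}(e_{11}v'^{\tr}+v'e_{11}^{\tr})$.
\end{proof}

\section{Row operators in the infinite-volume limit}\label{sec:row}

Call $\mathcal F_0\otimes\mathcal F_1$ a \emph{cell}, and let $\mathcal L(w)=L_0(w)L_1$ act on it. Let $\mathcal T^{(K)}(w)$ be the matrix product of $K$ copies of $\mathcal L(w)$, acting in cells $1,\dots,K$. By Proposition \ref{prop:RLL},
\begin{equation}\label{RTT}
\check R(z/x)\big(\mathcal T^{(K)}(x)\otimes\mathcal T^{(K)}(z)\big)=\big(\mathcal T^{(K)}(z)\otimes\mathcal T^{(K)}(x)\big)\check R(z/x).
\end{equation}
A \emph{state} is a finitely supported sequence $\Lambda=(n_1,m_1,n_2,m_2,\dots)$ of occupation numbers. Its \emph{charge} is $|\Lambda|=\sum_s(2n_s+m_s)$, and $\varnothing$ is the empty state. Inspection of $L_0$ and $L_1$ gives three facts.
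\begin{enumerate}
\item[(a)] The entry $\mathcal L_{kj}$ changes the charge by $j-k$.
\item[(b)] Between empty cells, $\mathcal L(w)$ has the matrix ${\rm diag}(w^{-1},\sqrt q,w)$.
\item[(c)] The matrices $y\mathcal L(1/y)$ and $z\mathcal L(z)$ are polynomial. Rows $0$ and $1$ of the first are divisible by $y$.
\end{enumerate}

\begin{defn}
For $k\in\{0,1,2\}$, set
\[
A_k(y)=\lim_{K\to\infty}y^K\,\mathcal T^{(K)}(1/y)_{k,2},\qquad
B_k(z)=\lim_{K\to\infty}z^K\,\mathcal T^{(K)}(z)_{k,0}.
\]
\end{defn}

\begin{prop}\label{prop:AB}
These limits exist as operators on formal power series in $y,z$ whose coefficients are finite combinations of states. The operator $A_k$ raises the charge by $2-k$, and $B_k$ lowers it by $k$. They satisfy
\begin{gather}
\bra\varnothing A_k(y)=\mathbf 1_{k=2}\bra\varnothing,\qquad B_k(z)\ket\varnothing=\mathbf 1_{k=0}\ket\varnothing,\label{vac}\\
\sum_{i,j}W_{yz}(i,j;k,\ell)\,A_j(y)B_i(z)=\beta_2(yz)\,B_k(z)A_\ell(y).\label{ZF}
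\end{gather}
Each of their matrix elements is a monomial, with a non-negative coefficient if $q\leq(\sqrt5-1)/2$.
\end{prop}

\begin{proof}
Let $\Lambda$ be supported in the first $K_0$ cells, and expand $\mathcal T^{(K)}\ket\Lambda$ as a sum over the intermediate matrix indices. By (a), the index cannot decrease across a cell that is empty in $\Lambda$. If it stays constant, that cell remains empty.

If the final index is $0$, the index is therefore $0$ beyond cell $K_0$. By (b), $z^K\mathcal T^{(K)}(z)_{k,0}\ket\Lambda$ is independent of $K\geq K_0$.

If the final index is $j\leq1$, the index is at most $1$ beyond cell $K_0$. By (c),
\begin{equation}\label{small}
y^K\mathcal T^{(K)}(1/y)_{\ell,j}\ket\Lambda\ \text{ is divisible by }y^{K-K_0}\qquad(j\leq1).
\end{equation}
Together with (b), this shows that $y^K\mathcal T^{(K)}(1/y)_{k,2}\ket\Lambda$ changes by a multiple of $y^{K-K_0}$ when $K$ increases by one. So both limits exist.

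The statements about charge follow from (a). They imply \eqref{vac}, using (b) and the fact that $\varnothing$ is the only state of charge zero. In any matrix element, the two states determine all intermediate indices. The element is thus a single product of matrix elements of $L_0$ and $L_1$, which proves the last statement.

Finally, put $x=1/y$ in \eqref{RTT}, take the entry in row $(k,\ell)$ and column $(2,0)$, and multiply by $(yz)^K$. The left side tends to the left side of \eqref{ZF}. The right side is
\[
\sum_{j=0}^2 W_{yz}(0,2;2-j,j)\;z^K\mathcal T^{(K)}(z)_{k,2-j}\;y^K\mathcal T^{(K)}(1/y)_{\ell,j}.
\]
The terms $j\leq1$ tend to zero by \eqref{small} and (c). The term $j=2$ tends to the right side of \eqref{ZF}.
\end{proof}

\section{Matrix product formula and the random configuration}\label{sec:pos}

\begin{thm}\label{thm:mpf}
Let $\gamma$ be a down-right path. Put $X_r=A_{S_r}(y_n)$ if its $r$-th step crosses row $n$, and $X_r=B_{S_r}(z_m)$ if that step crosses column $m$. Then
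\begin{equation}\label{mpf}
\Psi_\gamma(S)=\prod_{(m,n)\in\mathcal R_\gamma}\beta_2(y_nz_m)\cdot\bra\varnothing X_1X_2\cdots X_{M+N}\ket\varnothing .
\end{equation}
If $q\leq(\sqrt5-1)/2$, the matrix element is a convergent power series with non-negative coefficients, and $\Psi_\gamma(S)\geq0$.
\end{thm}

\begin{proof}
We first work with formal series and use induction on $|\mathcal R_\gamma|$. If $\mathcal R_\gamma$ is empty, all the $A$'s precede all the $B$'s. By \eqref{vac}, the right side is then the indicator of the step boundary condition.

Adding a vertex replaces a step down followed by a step right, with states $j,i$, by a step right followed by a step down, with states $k,\ell$. The partition function is multiplied by $W(i,j;k,\ell)$ and summed over $i,j$. By \eqref{ZF}, the right side of \eqref{mpf} changes in the same way.

The quotient $\Psi_\gamma(S)/\prod\beta_2$ is a polynomial divided by $\prod(1-y_nz_m)(1-qy_nz_m)$. Its Taylor series therefore converges in the range \eqref{range}. The coefficients are non-negative by Proposition \ref{prop:AB}, and $\beta_2>0$ on $(0,1)$.
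\end{proof}

\begin{thm}\label{thm:field}
If $q\leq(\sqrt5-1)/2$, there is a random nineteen-vertex configuration of the quadrant whose law along every down-right path $\gamma$ is $\Psi_\gamma$.
\end{thm}

\begin{proof}
We use a sampling rule of Borodin--Ferrari type \cite{BF}. Let $\mathbb A=\sum_kA_k$ and $\mathbb B=\sum_kB_k$. Summing \eqref{ZF} over $k,\ell$ gives
\[
\mathbb A(y)\mathbb B(z)=\beta_2(yz)\,\mathbb B(z)\mathbb A(y).
\]
Matrix elements of the left side are polynomials. The identity therefore holds numerically for $y,z>0$ with $yz<1$, and all its terms are non-negative.

Attach the state $\Lambda^{(m,n)}=\varnothing$ to each face with $mn=0$. Given $\Lambda^{(m-1,n)}=\Lambda'$ and $\Lambda^{(m,n-1)}=\Lambda''$, use fresh randomness to choose $\Lambda^{(m,n)}=\Lambda$ with probability
\[
\beta_2(y_nz_m)\,\frac{\bra{\Lambda'}\mathbb B(z_m)\ket\Lambda\bra\Lambda\mathbb A(y_n)\ket{\Lambda''}}{\bra{\Lambda'}\mathbb A(y_n)\mathbb B(z_m)\ket{\Lambda''}} .
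\]
We claim that the joint law of the states along $\gamma$ is $\prod_{\mathcal R_\gamma}\beta_2$ times a product of matrix elements, one for each step: of $\mathbb A$ for a step down, and of $\mathbb B$ for a step right. This follows by induction on $|\mathcal R_\gamma|$. When a vertex is added, summing over the state that leaves the path produces the denominator above. In particular, that denominator is almost surely non-zero.

Define the states of the top and right edges of the vertex $(m,n)$ by
\[
k=|\Lambda^{(m,n)}|-|\Lambda^{(m-1,n)}|,\qquad \ell=2-|\Lambda^{(m,n)}|+|\Lambda^{(m,n-1)}| .
\]
They lie in $\{0,1,2\}$ and conserve paths. Prescribing them along $\gamma$ selects one summand of each $\mathbb A$ and $\mathbb B$, so their law is \eqref{mpf}.
\end{proof}

\chapter{Macdonald measures and asymptotics}\label{ch:mac}

In this chapter $q$ is any number in $(0,1)$. Section \ref{sec:match} proves the matching identity, and Section \ref{sec:law} inverts it. Sections \ref{sec:TW} and \ref{sec:DW} give the consequences.

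We use the following facts from \cite[Chapter VI]{Mac}. The polynomial $P_\lambda$ is the monomial symmetric polynomial of $\lambda$ plus terms lower in dominance order. It vanishes if the length $\ell(\lambda)$ exceeds the number of variables, and it is non-negative at positive arguments. The polynomial $Q_\lambda$ is a positive multiple of $P_\lambda$. Finally,
\begin{equation}\label{mac}
\sum_\lambda P_\lambda(y)Q_\lambda(z)=\Pi(y;z),\qquad \mathcal D(u)P_\lambda(y)=\prod_{n=1}^N(1-uY_n)\,P_\lambda(y).
\end{equation}

\section{Matching identity}\label{sec:match}

\begin{thm}\label{thm:match}
For all $M,N\geq1$ and $u\in\mathbb C$,
\begin{equation}\label{match}
\EE\,(u;p)_{\hh(M,N)}=\EM\prod_{n=1}^N(1-uY_n)(1-puY_n).
\end{equation}
\end{thm}

The proof follows two lemmas. Denote the left side by $Z(y;z)$; it is a rational function. By the \emph{ordered limit} in $y$ we mean that $y_n/y_{n+1}\to+\infty$ for every $n<N$, and similarly for $z$.

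\begin{lem}\label{lem:exp}
The function $Z$ is symmetric in $y$ and in $z$. There are rational functions $c_J(y)$ and $c'_I(z)$, with finite ordered limits, such that
\begin{equation}\label{two}
Z=\sum_{J\in\{0,1,2\}^N}c_J(y)\prod_{n,m}\beta_{J_n}(y_nz_m)=\sum_{I\in\{0,1,2\}^M}c'_I(z)\prod_{n,m}\beta_{I_m}(y_nz_m).
\end{equation}
The $c_J$ do not depend on $M$.
\end{lem}

\begin{proof}
Let $\mathcal C(z)\in{\rm End}(V^{\otimes N})$ be the transfer matrix of one column, with empty bottom edge and with the top edge summed over. Then $Z$ is a matrix element of $\mathcal C(z_M)\cdots\mathcal C(z_1)$ between a vector and a covector that do not depend on $M,y,z$.

These matrices commute. To see this, attach a vertex below two adjacent columns; it is frozen, with weight one. Move it to the top by the Yang--Baxter equation, and remove it there using the fact that the weights sum to one.

Index the basis by the states $J$ of the horizontal edges, read from the bottom. No partial sum $J_1+\dots+J_n$ can increase across a column, so $\mathcal C(z)$ is triangular in lexicographic order. In a diagonal entry all vertical edges are empty, so that entry is
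\[
d_J(z)=\prod_n\beta_{J_n}(y_nz).
\]

For $J\neq J'$, let $n$ be the first index at which they differ, and put $\zeta_{JJ'}=1/(2y_n)$. All weights have finite limits at $a=0$ and $a=\infty$. Thus $\mathcal C(\zeta_{JJ'})$ has a finite ordered limit. Since $\beta_k(0)=1$ and $\beta_k(\infty)=t^{-k}$,
\[
d_J(\zeta_{JJ'})-d_{J'}(\zeta_{JJ'})\longrightarrow t^{-(J_1+\dots+J_{n-1})}\big(\beta_{J_n}(\tfrac12)-\beta_{J'_n}(\tfrac12)\big)\neq0 .
\]
For generic $y$ the functions $d_J$ are therefore distinct, and the commuting family is diagonalizable. Its spectral projectors are
\[
\mathsf P_J=\prod_{J'\neq J}\frac{\mathcal C(\zeta_{JJ'})-d_{J'}(\zeta_{JJ'})}{d_J(\zeta_{JJ'})-d_{J'}(\zeta_{JJ'})},
\]
and these have finite ordered limits. Substituting $\mathcal C(z)=\sum_Jd_J(z)\mathsf P_J$ gives the first expansion and the symmetry in $z$.

For the second expansion, use the transfer matrix of one row, with state $2$ on the left edge and the right edge summed over. It acts on the vertical states $S$, and $\hh=2N-\sum_mS_m$ is a function of the final state. These matrices commute for the same reason. They are triangular because no partial sum of $S$ can decrease. Their diagonal entries are
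\[
\prod_mW_{yz_m}(S_m,2;S_m,2)=\prod_m\beta_{2-S_m}(yz_m).
\]
The same argument applies with $I_m=2-S_m$.
\end{proof}

\begin{lem}\label{lem:lim}
Let $M=N$ and $z_n=a_n/y_n$, with $a_n\in(0,1)$ fixed. In the ordered limit in $y$,
\[
Z\longrightarrow\prod_{n=1}^N\big(1-(1+p)u\,\beta_1(a_n)+pu^2\beta_2(a_n)\big).
\]
\end{lem}

\begin{proof}
The incoming states $(j,i)=(2,0)$ produce $\ell=2,1,0$ with weights $\beta_2$, $(1+p)(\beta_1-\beta_2)$ and the complement of their sum. Hence
\begin{equation}\label{one}
\sum_{k,\ell}W_a(0,2;k,\ell)\,(u;p)_\ell=1-(1+p)u\,\beta_1(a)+pu^2\beta_2(a),
\end{equation}
which is the case $N=1$. We also need the identity
\begin{equation}\label{pull}
\sum_{k,\ell}W_\infty(i,j;k,\ell)\,(v;p)_\ell=(vp^{\,i-2};p)_j .
\end{equation}
If $j=0$ or $i=2$, then $\ell=j$ with weight one and \eqref{pull} is clear. For $(j,i)=(2,0)$ it is \eqref{one} at $a=\infty$. In the remaining cases $(j,i)=(1,0),(1,1),(2,1)$, we have $\ell=j$ with weight $p^{-2},p^{-1},p^{-2}$ respectively, and $\ell=j-1$ with the complementary weight. Each case gives \eqref{pull}.

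By symmetry we may put $y_1$ on the top row, and keep $z_1$ in the leftmost column. In the limit, the top left vertex has parameter $a_1$. The rest of its column has parameter $0$, and the rest of its row has parameter $\infty$. Since $\beta_2(0)=1$, the vertices below the corner freeze with weight one. They pass the state $2$ to an $(N-1)\times(N-1)$ square with step boundary conditions.

Fix a configuration of that square, with $h$ paths leaving on the right and $2(N-1)-h$ leaving at the top. If the top row ends in state $\ell$, the observable is $(u;p)_h\,(up^h;p)_\ell$. Apply \eqref{pull} to the $N-1$ vertices of parameter $\infty$, from right to left. The argument $up^h$ gets multiplied by $p^{2(N-1)-h}p^{-2(N-1)}$, and so becomes $u$.

The top row thus contributes the factor \eqref{one} at $a=a_1$, whatever the configuration of the square. The lemma follows by induction on $N$.
\end{proof}

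\begin{proof}[Proof of Theorem \ref{thm:match}]
Near the origin, $Z\Pi$ is a power series in the products $y_nz_m$, symmetric in each alphabet. So
\[
Z\Pi=\sum_{|\mu|=|\lambda|}C_{\mu\lambda}\,P_\mu(y)Q_\lambda(z),\qquad \ell(\mu)\leq N,\quad\ell(\lambda)\leq M .
\]
Write $q^Jy=(q^{J_1}y_1,\dots,q^{J_N}y_N)$. Because $t=q^2$, we have $\beta_2(a)=\beta_1(a)\beta_1(qa)$. Consequently
\[
\prod_{n,m}\beta_{J_n}(y_nz_m)=\frac{\Pi(q^Jy;z)}{\Pi(y;z)} .
\]
Take the coefficient of $Q_\lambda(z)$ in the first expansion of \eqref{two}, multiplied by $\Pi$:
\begin{equation}\label{tri}
\sum_\mu C_{\mu\lambda}P_\mu(y)=\sum_Jc_J(y)P_\lambda(q^Jy).
\end{equation}
If $\ell(\lambda)>N$, the right side vanishes. Otherwise, let $c_J^\infty$ be the ordered limit of $c_J$. In that limit the right side is
\[
\big(E_\lambda+o(1)\big)y^\lambda,\qquad E_\lambda=\sum_Jc_J^\infty\prod_nq^{J_n\lambda_n}.
\]
Take $y_n=\rho^{B^{N-n}}$ with $B>|\lambda|+1$ and $\rho\to\infty$. Monomials of degree $|\lambda|$ then grow in lexicographic order. So \eqref{tri} forces $C_{\mu\lambda}=0$ unless $\mu\leq\lambda$ lexicographically, and it gives $C_{\lambda\lambda}=E_\lambda$.

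The second expansion in \eqref{two} shows in the same way that $C_{\mu\lambda}=0$ unless $\lambda\leq\mu$. Therefore
\[
Z\Pi=\sum_\lambda E_\lambda P_\lambda(y)Q_\lambda(z).
\]

To find $E_\lambda$ we may take $M=N$, since the $c_J$ do not depend on $M$. In the limit of Lemma \ref{lem:lim}, $y_nz_m$ tends to $\infty$ for $m>n$ and to $0$ for $m<n$. The first expansion in \eqref{two} becomes
\[
\sum_Jc_J^\infty\prod_nt^{-J_n(N-n)}\beta_{J_n}(a_n)=\prod_n\big(1-(1+p)u\,\beta_1(a_n)+pu^2\beta_2(a_n)\big).
\]
The functions $\beta_0,\beta_1,\beta_2$ are linearly independent. We may therefore replace $\beta_k(a_n)$ by $Y_n^k$ on both sides, which gives $E_\lambda=\prod_n(1-uY_n)(1-puY_n)$.

This proves \eqref{match} near the origin. As $E_\lambda$ is bounded in $\lambda$, both sides are analytic where all $|y_nz_m|<1$, and the identity holds there too.
\end{proof}

\section{Law of the height function}\label{sec:law}

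The stochastic six-vertex model has the weights \eqref{R1} on the states $0,1$, with weight one for the empty and the full vertex. One path enters each row from the left. Let $\hh^{\rm 6V}$ count the paths that leave the same rectangle on the right. Borodin \cite[Corollary 4.4]{Bor18} proved that
\begin{equation}\label{6v}
\EE\,(u;t)_{\hh^{\rm 6V}}=\EM\prod_{n=1}^N(1-uY_n)
\end{equation}
for arbitrary Macdonald parameter $q$. We use it with $t=q^2$.

\begin{thm}\label{thm:law}
The numbers $\PP(\hh=h)$ form a probability distribution. The variables $\hh$ and $\hh^{\rm 6V}$ can be realized together with a Macdonald-distributed partition $\lambda$ so that
\[
\hh=2\big(N-\ell(\lambda)\big)+\chi,\qquad \hh^{\rm 6V}=N-\ell(\lambda)+\chi',
\]
where $\chi,\chi'\geq0$ and
\[
\EE\,q^{-\chi/2},\ \EE\,q^{-\chi'/2}\ \leq\ C_q:=\prod_{d\geq1}\frac{1+q^d}{1-q^{d-1/2}} .
\]
In particular, $\PP(|\hh-2\hh^{\rm 6V}|\geq k)\leq2C_q\,q^{k/4}$ for all $k\geq0$.
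\end{thm}

\begin{proof}
The polynomials $(u;p)_h$ form a basis of $\mathbb C[u]$. Define $\mathcal K(\lambda,h)$ by
\[
\prod_{n=1}^N(1-uY_n)(1-puY_n)=\sum_{h=0}^{2N}\mathcal K(\lambda,h)\,(u;p)_h .
\]
Theorem \ref{thm:match} gives $\PP(\hh=h)=\EM\,\mathcal K(\lambda,h)$. Setting $u=0$ gives $\sum_h\mathcal K(\lambda,h)=1$.

\emph{A recursion.} Put $b_{2r}=b_{2r+1}=q^{\lambda_{N-r}}$ for $0\leq r<N$. Then $1\geq b_0\geq b_1\geq\dots>0$, and the product above is $\prod_{n<2N}(1-ub_np^n)$. Define $f_d^{(n)}$ by
\[
\prod_{r<n}(1-ub_rp^r)=\sum_{d=0}^nf_d^{(n)}\,(u;p)_{n-d},
\]
with $f_d^{(n)}=0$ for other $d$. Thus $\mathcal K(\lambda,h)=f^{(2N)}_{2N-h}$. We have
\[
(1-ub_np^n)(u;p)_{n-d}=b_np^d\,(u;p)_{n-d+1}+(1-b_np^d)(u;p)_{n-d},
\]
and so
\begin{equation}\label{rec}
f_d^{(n+1)}=b_np^d\,f_d^{(n)}+(1-b_np^{d-1})\,f_{d-1}^{(n)} .
\end{equation}

\emph{Non-negativity.} The sequences $f^{(0)}=(1)$ and $f^{(1)}=(b_0,1-b_0)$ are non-negative. Suppose that $f^{(n-1)}$ and $f^{(n)}$ are. For even $d$, both terms of \eqref{rec} are non-negative. For odd $d$, the previous step of the recursion gives
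\[
f_d^{(n)}\leq(1-b_{n-1}q^{d-1})f_{d-1}^{(n-1)},\qquad f_{d-1}^{(n)}\geq b_{n-1}q^{d-1}f_{d-1}^{(n-1)} .
\]
Using $b_n\leq b_{n-1}$, we obtain
\[
b_nq^df_d^{(n)}\leq b_{n-1}q^{d-1}(1-b_nq^{d-1})f_{d-1}^{(n-1)}\leq(1-b_nq^{d-1})f_{d-1}^{(n)} .
\]
This says that $f_d^{(n+1)}\geq0$. Hence $\mathcal K(\lambda,\cdot)$ is a probability distribution.

\emph{Tails.} Let $n_0=2(N-\ell(\lambda))$. Then $b_n=1$ for $n<n_0$, so $f^{(n_0)}_d=\mathbf 1_{d=0}$. For $n\geq n_0$ we have $b_n\leq q$.

Iterating \eqref{rec} from $n_0$ to $2N$ expresses $\mathcal K$ as a sum over walks in $d$. A step that stays at level $d$ has weight at most $q^{d+1}$ in absolute value. A step from $d$ to $d+1$ has weight at most $1+q^{d+1}$. A walk is determined by the numbers $k_d$ of steps that stay at each level, and it ends with $h=n_0+\sum_dk_d$. So $\mathcal K(\lambda,h)=0$ for $h<n_0$, and
\[
\sum_h\mathcal K(\lambda,h)\,q^{-(h-n_0)/2}\leq\prod_{d\geq0}(1+q^{d+1})\sum_{k\geq0}q^{(d+1/2)k}=C_q .
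\]

\emph{The coupling.} Expand the product in \eqref{6v} in the basis $(u;t)_h$. The coefficients obey \eqref{rec} with $p$ replaced by $t$, with $b_n=q^{\lambda_{N-n}}$, and with $N$ steps. They are plainly non-negative. The same tail bound holds with $n_0=N-\ell(\lambda)$.

Now sample $\lambda$, and then sample $\hh$ and $\hh^{\rm 6V}$ from these two distributions. The last assertion follows from $\hh-2\hh^{\rm 6V}=\chi-2\chi'$ and Markov's inequality.
\end{proof}

\section{Tracy--Widom fluctuations}\label{sec:TW}

\begin{thm}\label{thm:TW}
Under the hypotheses of Theorem \ref{thm:C}, the limit \eqref{TW} holds.
\end{thm}

\begin{proof}
We apply \cite[Theorem 1.2]{BCG} after reflecting the quadrant in its diagonal. The parameters of that paper are $b_1=\beta_1(a)$ and $b_2=t\beta_1(a)$. They satisfy $0<b_2<b_1<1$ and $(1-b_1)/(1-b_2)=a$. With the constants \eqref{constants}, the cited theorem states that
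\[
\frac{\mathcal HT-\hh^{\rm 6V}(\lfloor\xi T\rfloor,\lfloor\eta T\rfloor)}{\sigma T^{1/3}}
\]
converges in law to $F_{\rm GUE}$. Differences between conventions for the height function change it by a bounded amount. By Theorem \ref{thm:law}, $T^{-1/3}(\hh-2\hh^{\rm 6V})$ tends to zero in probability. This proves \eqref{TW}.
\end{proof}

The coupling is uniform in $y$ and $z$. It therefore transfers every one-point limit theorem on a diverging scale from the inhomogeneous six-vertex model to the IK model.

\section{Domain-wall partition function}\label{sec:DW}

\begin{thm}\label{thm:DW}
For $M=N$,
\[
F_{(2^N)}=\Pi^{-1}\mathcal D(1)\mathcal D(-q)\Pi=\prod_{n=1}^Ny_nz_n\cdot\EM\prod_{n=1}^N(1-t^2Y_n^2).
\]
The first equality is an identity of rational functions of $q,y,z$. If all $y_nz_m$ equal $a\in(0,1)$, then $a^{-N}F_{(2^N)}\to(q^4;q^4)_\infty$.
\end{thm}

\begin{proof}
Domain-wall boundary conditions are the event $\hh(N,N)=0$, and $(1;p)_h=\mathbf 1_{h=0}$. So \eqref{match} at $u=1$ reads
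\[
F_{(2^N)}=\EM\prod_n(1-Y_n)(1+qY_n).
\]
With \eqref{mac}, this is the first equality. Both of its sides are rational, because every shift of $\Pi$ is a rational multiple of $\Pi$.

The factor $1-Y_N$ vanishes unless $\lambda=\nu+(1^N)$ for a partition $\nu$. In that case $Y_n(\lambda)=qY_n(\nu)$. By \cite[VI, (4.17) and (6.19)]{Mac},
\[
P_\lambda(y)Q_\lambda(z)=P_\nu(y)Q_\nu(z)\prod_ny_nz_n\,\frac{1-tY_n(\nu)}{1-qY_n(\nu)} .
\]
Since $q^2=t$, the second equality follows.

In the homogeneous case, $\hh^{\rm 6V}(N,N)/N$ converges in probability to $(1-\sqrt a)/(1+\sqrt a)>0$ by \cite[Theorem 1.1]{BCG}. Theorem \ref{thm:law} then shows that $N-\ell(\lambda)\to\infty$ in probability. We have $Y_{N-r}=t^r$ for $r<N-\ell(\lambda)$, and $0<Y_{N-r}\leq t^r$ for all $r$. So $\prod_n(1-t^2Y_n^2)$ lies in $[0,1]$ and converges in probability to $(t^2;t^2)_\infty$. Bounded convergence completes the proof.
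\end{proof}

\appendix
\chapter{Examples beyond the range of positivity}\label{app}

\section{A negative coefficient for $q>(\sqrt5-1)/2$}

Take the $2\times2$ square with all four outgoing states equal to $1$. The series in \eqref{mpf} is
\[
\bra\varnothing B_1(z_1)B_1(z_2)A_1(y_2)A_1(y_1)\ket\varnothing .
\]
We compute its coefficient of $z_1^2z_2\,y_2^2y_1$. For a set $E$ of cells, let $\Lambda_E$ be the state with $m_s=1$ for $s\in E$ and all other entries zero. Up to positive factors:
\begin{itemize}
\item the coefficient of $y_1$ in $A_1(y_1)\ket\varnothing$ is $\ket{\Lambda_{\{1\}}}$;
\item the coefficient of $z_1^2$ in $\bra\varnothing B_1(z_1)$ is $\bra{\Lambda_{\{2\}}}$;
\item the coefficient of $z_2$ in $\bra{\Lambda_{\{2\}}}B_1(z_2)$ is $\bra{\Lambda_{\{1,2\}}}$, because degree one forces the index to be $0$ after the first cell.
\end{itemize}
The remaining factor is
\[
\bra{\Lambda_{\{1,2\}}}A_1(y_2)\ket{\Lambda_{\{1\}}}=\kappa\,\frac{1-q-q^2}{1-q}\,y_2^2 .
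\]
So the coefficient has the sign of $1-q-q^2$, and the bound in Theorem \ref{thm:mpf} is optimal for coefficientwise positivity.

\section{A negative value for $q$ close to $1$}

The formula for $F_{(1,1,1,1)}(x_1,x_2)$ in \cite[Appendix A]{GGW} is a sum of six terms. As $q\to1$, their scattering factors tend to $1,-1,1,1,-1,1$. The one-row function with single paths leaving at columns $k$ and $l$ is asymptotic to $4(1-q)^3z_kz_l/((x-z_k)(x-z_l))$. With $r_k=(x_2-z_k)/(x_1-z_k)$, this gives
\[
\lim_{q\to1}\frac{F_{(1,1,1,1)}}{16(1-q)^6}=\prod_{k=1}^4\frac{z_k}{x_2-z_k}\cdot\big(r_1r_2-r_1r_3+r_1r_4+r_2r_3-r_2r_4+r_3r_4\big).
\]
Take $x_1=1$, $x_2=2$ and $z=(\frac9{10},\frac15,\frac9{10},\frac15)$, which satisfy \eqref{range}. Then $r=(11,\frac94,11,\frac94)$, and the bracket equals $99-121-\frac{81}{16}<0$. So Theorem \ref{thm:A} fails for $q$ near $1$, although Theorems \ref{thm:B} and \ref{thm:C} hold there.

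\end{document}
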